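# Sections of negative bundles and convexity of coverings of projective varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho:Y\to X$ be a covering of a projective manifold and $r$ the distance to a point of $Y$. Bogomolov and De Oliveira showed that the universal cover is holomorphically convex modulo a subvariety if $\rho^*$ kills a nonzero class in $H^1$ of a negative vector bundle. We replace the class by sections. Holomorphic convexity holds along every sequence on which sections of a negative bundle decay no faster than $\exp(-\varepsilon r^2/\log r)$. On a Galois covering, one nonzero section of order of growth less than two gives convexity modulo a subvariety. The main tool is unconditional: every Kähler manifold of bounded geometry carries an $\omega$-plurisubharmonic function growing at least like $r^2/\log r$. This rate is optimal for such manifolds.

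## 1. Introduction

This paper is about how little one needs to know of a covering of a projective manifold to conclude that it has many holomorphic functions.

Shafarevich asked whether the universal cover is always holomorphically convex. The answer is positive for linear fundamental groups [EKPR12], and counterexamples to the general statement have been announced in [OA26]. Bogomolov and De Oliveira [BO04] introduced a weaker property. A covering $\rho:Y\to X$ is *holomorphically convex modulo* $\rho^{-1}(Z)$, for a subvariety $Z\subsetneq X$, if every infinite discrete sequence whose projection does not accumulate on $Z$ carries an unbounded holomorphic function. Building on [Bo98], they proved the following criterion, in which *negative* means that the dual bundle is ample.

**Theorem** ([BO04, Theorem A]). *If $V$ is negative and a nonzero class $s\in H^1(X,V)$ vanishes on the universal cover, then that cover is holomorphically convex modulo the pre-image of a subvariety $Z$.*

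Such a class produces sections of a negative bundle that do not decay at all over compact subsets of $X\setminus Z$ (Proposition 3.4). We show that almost Gaussian decay can be allowed. Fix a Kähler form $\omega$ and Hermitian metrics on the bundles over $X$, and pull them back to $Y$. All coverings are connected. Let $r$ be the distance to a point $o\in Y$, and put
$$q=\frac{r^2}{\log(e+r)}.$$
A *family of sections* is a finite or countable collection $\sigma=(\sigma_j)$ of holomorphic sections such that $|\sigma|^2=\sum|\sigma_j|^2$ converges locally uniformly.

**Theorem A.** *Let $V$ be a negative vector bundle on a projective manifold $X$. There is $\varepsilon>0$ with the following property. Let $\rho:Y\to X$ be any covering and $\sigma$ a family of sections of $\rho^*V$. Then every infinite discrete sequence on which*
$$|\sigma|\ge C^{-1}e^{-\varepsilon q}\tag{1.1}$$
*for some $C>0$ carries an unbounded holomorphic function.*

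*In particular, if (1.1) holds over each compact subset of $X\setminus Z$, then $Y$ is holomorphically convex modulo $\rho^{-1}(Z)$. If moreover $Z=\emptyset$, then $Y$ is Stein.*

On a Galois covering the lower bound can be replaced by an upper bound on a single section. Semi-negative line bundles can also be used, so the fundamental group need not be generically large, as it must be in [BO04].

**Theorem B.** *Let $\rho:Y\to X$ be a Galois covering of a projective manifold, for instance the universal one.*

*a) Let $V$ be negative and suppose that $\rho^*V$ has a section $\sigma\ne0$ with $|\sigma|\le Ce^{\varepsilon q/3}$. Then $Y$ is holomorphically convex modulo $\rho^{-1}(Z)$, where*
$$Z=\{x\in X:\ \sigma=0\text{ on }\rho^{-1}(x)\},$$
*and $Y$ is Stein if $Z=\emptyset$. Moreover $\rho^*$ kills a nonzero class in $H^1$ of some negative bundle.*

*b) Let $k$ be the dimension of the Shafarevich variety of the covering. Let $L$ be a line bundle that is nef with $c_1(L)^k\neq0$ in real cohomology, or has Iitaka dimension at least $k$. If $\rho^*L^{-1}$ has a section $\sigma\ne 0$ with $\log|\sigma|\le o(q)$, then $Y$ is holomorphically convex modulo the pre-image of a subvariety.*

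The proof in [BO04] uses Napier's theorem that $Y$ is convex with respect to high powers of a positive line bundle ([Na90], see also [MM15]). The usual weight in such arguments is a smoothed distance function, which grows linearly. It yields Theorem A only with $e^{-\varepsilon r}$, for small $\varepsilon$, in (1.1). In section 2 we construct a much larger weight.

**Theorem C.** *Let $(Y,\omega)$ be a Kähler manifold of bounded geometry, for instance any covering of a compact Kähler manifold. There is a quasi-plurisubharmonic function $\tau$ on $Y$ with*
$$dd^c\tau\ge-\omega,\qquad \tau\ge c\,q .$$
*The constant $c>0$ depends only on the dimension and the bounds on the geometry.*

Theorem C is a nonlinear counterpart of the Carne–Varopoulos bound for random walks [Ca85], [Va85], which suggested the rate. Section 3 deduces Theorems A and B from it.

One would like to drop the growth condition from Theorem B. We do not know whether this is possible. Asserda [As98] states a result of this kind when a positive line bundle becomes trivial on $Y$. We do not use it, and our sections are allowed to vanish. In section 4 we show that bounded geometry, the only property of $Y$ that our analysis uses, gives no more. In that class the rate $q$ is exactly optimal, and a negative line bundle can have a nowhere vanishing section on a manifold that is not Stein.

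## 2. Weights of almost quadratic growth

### 2.1 Background

Write $dd^c=i\partial\bar\partial$ and $n=\dim Y\geq 1$. Lengths are normalized so that $dd^c|z|^2$ is the Euclidean metric. We abbreviate plurisubharmonic to psh. A function $u$ is *$\lambda\omega$-psh* if it is locally the sum of a psh and a smooth function and $\lambda\omega+dd^cu\ge0$.

A connected Kähler manifold $(Y,\omega)$ has *bounded geometry* if there is $A>1$ such that $\operatorname{Ric}\omega\ge-A\omega$ and each $y\in Y$ is the center of a chart $z_y:U_y\xrightarrow{\sim}\{|z|<3\}$ with
$$A^{-1}dd^c|z_y|^2\le\omega\le A\,dd^c|z_y|^2 .$$
Then $Y$ is complete and its volume grows at most exponentially. One constant $A$ serves for all coverings of a given compact Kähler manifold.

Fix a smooth $\chi:\mathbb C^n\to[0,1]$, equal to $1$ on $\{|z|\le1\}$ and supported in $\{|z|<2\}$, and put $\chi_y=\chi(z_y)$. Let $P\subset Y$ be a maximal $A^{-1/2}$-separated set. The sets $\{|z_p|<1\}$, $p\in P$, cover $Y$, and the $U_p$ have bounded overlap by volume comparison. For small $\alpha=\alpha(n,A)>0$, the smooth function $h=\alpha\sum_P r(p)\chi_p/\sum_P\chi_p$ satisfies
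$$h\ge0,\qquad |h-\alpha r|\le1,\qquad dh\wedge d^ch\le\omega,\qquad-\omega\le dd^ch\le\omega.\tag{2.1}$$

We use the Bedford–Taylor calculus of locally bounded psh functions [BT82], [BT87]: balayage, the Chern–Levine–Nirenberg inequality, integration by parts and Cauchy–Schwarz. We also use three other standard results.

* **Minimum principle** [Ki78]. If $F(z,\zeta)$ is psh on $U\times\{\operatorname{Re}\zeta<0\}$, bounded below and independent of $\operatorname{Im}\zeta$, then $\inf_\zeta F$ is psh on $U$.
* **Extension from a point** [OT87]. If $\Psi$ is psh on $\{|z|<3\}$ and $\Psi(0)>-\infty$, there is a holomorphic $f$ on this ball with $f(0)=1$ and $\int|f|^2e^{-\Psi}\le C_ne^{-\Psi(0)}$.
* **$L^2$ existence** [De82, Théorème 5.1]. Let $E$ be a Hermitian line bundle on a complete Kähler manifold, and $\Psi$ a quasi-psh function with $i\Theta(E)+\operatorname{Ric}\omega+dd^c\Psi\ge\omega$. For $j\ge1$, every $\bar\partial$-closed $E$-valued $(0,j)$-form in $L^2(e^{-\Psi})$ is $\bar\partial$ of a form in $L^2(e^{-\Psi})$.

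### 2.2 A weighted comparison principle

Let $\Omega\Subset Y$ be a nonempty open set, $h_\Omega=\sup_\Omega h$, and $0<\lambda\le1$. Consider the envelope
$$u=\sup\{v:\ v\text{ is }\lambda\omega\text{-psh},\ v\le0,\ v\le-1\text{ on }\Omega\}.$$
Its upper semicontinuous regularization is a competitor, so $u$ is $\lambda\omega$-psh. Clearly $-1\le u\le0$.

The function $u$ has compact support. Indeed, let $\beta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. By (2.1), $-\beta(h/T)$ is a competitor for large $T$.

Put $\theta=\lambda\omega+dd^cu$. Balayage on small balls and the Chern–Levine–Nirenberg inequality give
$$\theta^n=0\ \text{ on }\{u<0\}\setminus\bar\Omega,\qquad\int_{\bar\Omega}\theta^n\le C_\Omega,\tag{2.2}$$
with $C_\Omega$ independent of $\lambda$.

The next lemma exchanges the factors of a Monge–Ampère product one at a time, as in Błocki's inequality [Bl93]. We insert an exponential weight of the kind used in heat kernel estimates.

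**Lemma 2.1.** *Let $\ell\le0$ be smooth with $\omega'=\omega+dd^c\ell\ge\omega/2$, and let $g=\max(\lambda\ell-u,0)$. For every integer $m\ge1$,*
$$\int_Yg^m\,e^{\sqrt{m\lambda}\,(h-h_\Omega)}\,\omega'^{\,n}\le C_\Omega\,(2/\lambda)^n.$$

*Proof.* The function $g=\max(\lambda\ell,u)-u$ is a difference of bounded quasi-psh functions. It satisfies $0\le g\le-u\le1$, so it has compact support. On the open set $\{g>0\}$ we have $dd^cg=\lambda\omega'-\theta$.

Put $w=\sqrt{m\lambda}\,(h-h_\Omega)$, so that $dw\wedge d^cw\le2m\lambda\omega'$. For $0\le j<n$ let $T=\omega'^{\,n-1-j}\wedge\theta^j$, a closed positive current. Integration by parts and Cauchy–Schwarz give
$$\begin{aligned}
\int g^me^w(\lambda\omega'-\theta)\wedge T
&=-\int e^w\,(mg^{m-1}dg+g^mdw)\wedge d^cg\wedge T\\
&\le\frac1{4m}\int g^{m+1}e^w\,dw\wedge d^cw\wedge T\\
&\le\frac\lambda2\int g^me^w\,\omega'\wedge T .
\end{aligned}$$
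So the numbers $I_j=\int g^me^w\omega'^{\,n-j}\wedge\theta^j$ satisfy $I_j\le(2/\lambda)I_{j+1}$. Since $g^me^w\le1$ on $\bar\Omega$, (2.2) gives $I_n\le C_\Omega$. ∎

We apply this with a form $\omega'$ whose volume concentrates on a very small ball.

**Lemma 2.2.** *Let $R$ be large, depending on $\Omega$, and put $\lambda=32nR^{-2}\log R$ and $t=e^{-1/\lambda}$. If $h(y)\ge2R$, then*
$$\sup_{|z_y|<t}u\ge-\tfrac12 .$$

*Proof.* Take
$$\ell=\varepsilon_0\,\chi_y\log\frac{|z_y|^2+t^2}{5}\le0.$$
The logarithm is psh, and on $\{1\le|z_y|\le2\}$ it is bounded in $C^2$ uniformly in $t$. Hence $\omega'\ge\omega/2$ for some $\varepsilon_0=\varepsilon_0(n,A)\le1/16$.

On $B=\{|z_y|<t\}$ we have $\lambda\ell\ge-\varepsilon_0(2+\log5)\ge-1/4$. For large $R$ we also have $h-h_\Omega\ge R$ there. Moreover
$$\int_B\omega'^{\,n}\ge\int_B(dd^c\ell)^n=c_1>0,$$
where $c_1$ is independent of $t$ by scaling.

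Suppose that $u<-1/2$ on $B$. Then $g\ge1/4$ on $B$, and Lemma 2.1 gives
$$c_1\,4^{-m}e^{\sqrt{m\lambda}\,R}\le C_\Omega(2/\lambda)^n\le C_\Omega R^{2n}.$$
Choose $m=\lceil2n\log R\rceil$. Then $\sqrt{m\lambda}\,R\ge8n\log R$ and $4^{-m}\ge e^{-2}R^{-4n}$. So $c_1e^{-2}R^{4n}\le C_\Omega R^{2n}$, which is false for large $R$. ∎

### 2.3 Construction of the weight

Lemma 2.2 finds a point very near $y$ where $u$ is not too small. To get a bound at $y$ itself we use Kiselman's Legendre transform, in the manner of [De94]. The local transforms are glued as in [BK07].

**Proposition 2.3.** *There is $c_2=c_2(n,A)>0$ with the following property. For every compact $K\subset Y$ and all $R\ge R(K)$ there is an $\omega$-psh function $\tau_{K,R}\ge0$ that vanishes on $K$ and is at least $c_2R^2/\log R$ on $\{h\ge2R\}$.*

*Proof.* Choose $\Omega\Subset Y$ containing every chart that meets $K$. Let $\lambda,t,u$ be as in Lemma 2.2, and put $b=9A+\log A$.

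For $p\in Y$ the function $u_p=u+\lambda A|z_p|^2$ is psh on $U_p$. For $|z_p(x)|<2$ and $0<s<1$ let $B_p(x,s)=\{|z_p-z_p(x)|<s\}$, and define
$$v_p(x)=\inf_{0<s<1}\Big(\sup_{B_p(x,s)}u_p-\lambda\log s\Big).$$
By the minimum principle, with $s=|e^\zeta|$, the function $v_p$ is psh. Where $v_p$ and $v_{p'}$ are both defined we have $B_{p'}(x,s/A)\subset B_p(x,s)$, and therefore
$$|v_p-v_{p'}|\le b\lambda.\tag{2.3}$$

Now set
$$v(x)=\max\{v_p(x)-b\lambda|z_p(x)|^2:\ p\in P,\ |z_p(x)|<2\}.$$
By (2.3), a term with $|z_p(x)|^2\ge3$ is smaller than any term with $|z_{p'}(x)|<1$. So near each point $v$ is a maximum of finitely many $bA\lambda\omega$-psh functions, and $v$ is itself $bA\lambda\omega$-psh.

On $K$ we have $v\le-1+b\lambda$, by letting $s\to1$. If $h(y)\ge2R$, then $v_y(y)\ge-1/2$: for $s\ge t$ use Lemma 2.2, and for $s<t$ use $u\ge-1$ and $-\lambda\log s>1$. By (2.3), $v(y)\ge-1/2-2b\lambda$.

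For large $R$ we have $b\lambda\le1/16$. The function
$$\tau_{K,R}=(bA\lambda)^{-1}\max(v+\tfrac34,0)$$
then vanishes on $K$ and is at least $(8bA\lambda)^{-1}$ on $\{h\ge2R\}$. ∎

*Proof of Theorem C.* Choose compact sets $K_j$, $j\ge j_0$, whose interiors exhaust $Y$ so slowly that $R(K_j)\le2^j$. Put $\tau=\sup_j\tau_{K_j,2^j}$. Locally only finitely many terms are nonzero, so $\tau$ is $\omega$-psh.

Where $2^{j+1}\le h<2^{j+2}$ we have $\tau\ge c_2(h/4)^2/\log h$. By (2.1), $\tau\ge cq$ outside a compact set, with $c=c(n,A)$. Adding a constant to $\tau$ finishes the proof. ∎

## 3. Convexity properties of coverings

### 3.1 From sections to holomorphic functions

The first lemma is a standard use of the $L^2$ method.

**Lemma 3.1.** *Let $Y$ have bounded geometry and let $\psi$ be psh with $dd^c\psi\ge\omega$. If $\psi(y_i)\to+\infty$, then some holomorphic function is unbounded on $\{y_i\}$.*

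*Proof.* The sequence leaves every compact set. Passing to a subsequence, assume that the charts $U_{y_i}$ are disjoint and $\psi(y_i)\ge i$. The function $\Xi=n\sum\chi_{y_i}\log|z_{y_i}|^2$ satisfies $dd^c\Xi\ge-C\omega$. Choose $B\ge1$ with $B\omega+\operatorname{Ric}\omega+dd^c\Xi\ge\omega$.

Extension from a point gives $f_i\in\mathcal O(U_{y_i})$ with $f_i(y_i)=i$ and $\int|f_i|^2e^{-B\psi}\le Ci^2e^{-i}$. Let $F=\sum\chi_{y_i}f_i$. Since $\Xi$ is bounded on the support of $\bar\partial F$, this form lies in $L^2(e^{-B\psi-\Xi})$. Solve $\bar\partial v=\bar\partial F$ with $v$ in that space. Near $y_i$ the function $v$ is holomorphic and $|v|^2|z_{y_i}|^{-2n}$ is integrable, so $v(y_i)=0$. Thus $F-v$ is holomorphic and equals $i$ at $y_i$. ∎

**Corollary 3.2.** *Let $Y$ have bounded geometry and let $\varphi$ be psh with $dd^c\varphi\ge\omega$. Every infinite discrete sequence on which $\varphi\ge-cq/4-C$ carries an unbounded holomorphic function. If this inequality holds on all of $Y$, then $Y$ is Stein.*

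*Proof.* Apply Lemma 3.1 to $2\varphi+\tau$. A finite strictly psh function excludes compact analytic sets of positive dimension, and a holomorphically convex manifold without such sets is Stein. ∎

**Lemma 3.3.** *Let $V$ be negative on $X$. There are $\kappa,\varepsilon>0$ such that, for every covering $Y$ and every nonzero family $\sigma$ of sections of $\rho^*V$, some psh function $\psi$ on $Y$ satisfies*
$$dd^c\psi\ge\omega,\qquad\psi\ge\kappa(\log|\sigma|+2\varepsilon q).$$

*Proof.* Let $L$ be a line bundle with a metric of positive curvature. For some $m$ the bundle $S^mV^*\otimes L^{-1}$ is globally generated, so $S^mV$ is a subbundle of a sum of copies of $L^{-1}$.

The components of all the products $\sigma_{j_1}\cdots\sigma_{j_m}$ form a family $\sigma'$ of sections of $\rho^*L^{-1}$. A product of nonzero vectors in a symmetric algebra is nonzero. So by compactness $|\sigma'|$ and $|\sigma|^m$ are uniformly comparable.

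The current $dd^c\log|\sigma'|^2$ dominates the curvature form of $L$. Hence a fixed multiple of $\log|\sigma'|$, plus a constant, is a function $\varphi$ with $dd^c\varphi\ge2\omega$ and $\varphi\ge\kappa\log|\sigma|$. Take $\psi=\varphi+\tau$ and $\varepsilon=c/(2\kappa)$. ∎

*Proof of Theorem A.* Along a discrete sequence satisfying (1.1) we have $\psi\ge\kappa\varepsilon q-C'\to+\infty$, and Lemma 3.1 applies. A sequence whose projection does not accumulate on $Z$ eventually lies over a compact subset of $X\setminus Z$, which gives the second assertion. If $Z=\emptyset$, then $\psi$ is finite everywhere and $Y$ is Stein as in Corollary 3.2. ∎

### 3.2 Sections and the pullback of extensions

We first check that Theorem A contains the theorem of Bogomolov and De Oliveira, with the same $Z$.

A class $s\in H^1(X,V)$ defines an extension $0\to V\to V_s\to\mathcal O\to0$. Let $\pi:\mathbb P(V_s^*)\to X$ be the bundle of hyperplanes in $V_s^*$ and $D=\mathbb P(V^*)$. The complement $A_s$ of $D$ is the affine bundle of splittings. Let $M\subset A_s$ be the union of its compact irreducible subvarieties of positive dimension. If $V$ is negative and $s\ne0$, then $Z=\pi(M)$ is a proper subvariety of $X$ [BO04, Proposition 2.5].

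**Proposition 3.4.** *In this situation assume that $\rho^*s=0$, and let $L$ be ample. There is a finite family $\sigma$ of sections of $\rho^*L^{-1}$ such that $|\sigma|$ has a positive lower bound over each compact subset of $X\setminus Z$.*

*Proof.* The divisor $D$ has ample normal bundle. So there is a birational morphism $f$ from $\mathbb P(V_s^*)$ onto a normal projective variety, which is an isomorphism near $D$, such that $\mathcal O(D)=f^*H$ with $H$ ample [Ha70, III.4.2]. Its exceptional locus is $M$.

For large $m$ the sheaf $f_*\pi^*L^{-1}\otimes H^m$ is globally generated. This gives finitely many sections of $\pi^*L^{-1}(mD)$ with no common zero outside $M$. Divide them by the $m$-th power of the canonical section of $\mathcal O(D)$, which has bounded norm. We get sections of $\pi^*L^{-1}$ on $A_s$ with the required lower bounds. Pull them back by the map $Y\to A_s$ given by a splitting of $\rho^*V_s$. ∎

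In the other direction, decaying sections produce an extension that splits on $Y$.

**Proposition 3.5.** *Let $V$ be negative, $L$ very ample and $0\ne t\in H^0(X,L^d)$. Suppose that a family of sections of $\rho^*V$ satisfies $|\sigma|\ge|\rho^*t|\,e^{-\varepsilon q}$. Then there are a negative bundle $V'$ and a nonzero $s\in H^1(X,V')$ with $\rho^*s=0$.*

*Proof.* Embed $X\subset\mathbb P^N$ by $L$, and take $\psi$ from Lemma 3.3. Fix $B$ so large that $L^2$ existence holds with weight $B\psi$ for $L^{-1},\dots,L^{-N-1}$.

For a bundle $E$ on $X$, let $H^j_{(2)}(E)$ be the cohomology of the complex of $\rho^*E$-valued $(0,j)$-forms that lie, together with their $\bar\partial$, in $L^2(e^{-B\psi})$. A short exact sequence of bundles on $X$ has a smooth splitting with bounded derivatives, so it gives a long exact sequence of these groups.

We have $\psi\ge\kappa\log|\rho^*t|+\kappa\varepsilon q$, and volume grows at most exponentially. Hence $\rho^*t^m\in H^0_{(2)}(L^{dm})$ when $2m\ge B\kappa$.

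Every power of the maximal homogeneous ideal of $\mathbb C[x_0,\dots,x_N]$ has a linear resolution of length $N$. For the power $dm+1$ this gives an exact sequence of bundles on $X$:
$$0\to(L^{-N-1})^{\oplus b_N}\to\cdots\to(L^{-2})^{\oplus b_1}\to(L^{-1})^{\oplus b_0}\to L^{dm}\to0 .$$
The kernel $V'$ of the map onto $L^{dm}$ is a subbundle of a negative bundle, so it is negative. Splitting the sequence into short ones shows that $H^1_{(2)}(V')=0$. Thus $\rho^*t^m$ lifts to a holomorphic section of $\rho^*(L^{-1})^{\oplus b_0}$.

The coboundary $s\in H^1(X,V')$ of $t^m$ therefore satisfies $\rho^*s=0$. It is nonzero because $H^0(X,L^{-1})=0$. ∎

### 3.3 Galois coverings with one section

*Proof of Theorem B.* a) The Galois group $\Gamma$ acts on sections of $\rho^*V$, with $|\gamma\sigma|(y)=|\sigma|(\gamma^{-1}y)$. Put
$$\sigma_\gamma=e^{-2\varepsilon q(\gamma o)/3}\,\gamma\sigma .$$
For $y$ in a compact set we have $r(\gamma^{-1}y)\le r(\gamma o)+C$, so $|\sigma_\gamma(y)|\le C'e^{-\varepsilon q(\gamma o)/6}$. Since $\Gamma$ grows at most exponentially, $\hat\sigma=(\sigma_\gamma)$ is a family of sections.

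Its zero set is an invariant proper analytic subset of $Y$, equal to $\rho^{-1}(Z)$. So $Z$ is a proper subvariety. Let $F\subset Y$ be compact with $\Gamma F=Y$. Near $F$, finitely many translates $\delta\sigma$, $\delta\in\Delta$, cut out $\rho^{-1}(Z)$.

Let $t$ be any section of a very ample line bundle on $X$ that vanishes on $Z$. By the Nullstellensatz, $|\rho^*t|^m\le C\max_\Delta|\delta\sigma|$ on $F$ for some $m$. If $y\in\gamma F$ and $\delta\in\Delta$, the point $\gamma\delta o$ is at bounded distance from $y$, so $2q(\gamma\delta o)\le3q(y)+C$. Therefore
$$|\hat\sigma|\ge C^{-1}|\rho^*t|^m\,e^{-\varepsilon q}\quad\text{on }Y .$$
Such sections $t$ cut out $Z$. Theorem A and Proposition 3.5 now give a).

b) We may assume that $\Gamma$ is infinite, so that $k\ge1$. By [Ko93] and [Ca94] there are a dense Zariski open set $X^0\subset X$ and a smooth proper surjection $sh:X^0\to B$, with connected fibers and $B$ smooth of dimension $k$, such that the pre-image in $Y$ of each fiber has compact components.

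Let $W\subset X$ be a general complete intersection of very ample divisors, of dimension $k$. Then $W$ dominates $B$ and $L|_W$ is big. By the Lefschetz theorem $\tilde W=\rho^{-1}(W)$ is connected, and by generality $\sigma|_{\tilde W}\ne0$.

By Kodaira's lemma, $L^m|_W=H(E)$ with $H$ ample and $E$ effective. The product of $\sigma^m$ and the canonical section of $E$ is a nonzero section of $\rho^*H^{-1}$ on $\tilde W$. Distances in $\tilde W$ are at least those in $Y$, so this section satisfies the hypothesis of a). Hence $\tilde W$ is holomorphically convex modulo the pre-image of some $Z_W\subsetneq W$.

Shrink $B$ so that $W\cap X^0$ is finite and étale over $B$ and misses $Z_W$. Put $Z=X\setminus X^0$. For $y\in\rho^{-1}(X^0)$ let $F_y$ be the component through $y$ of the fiber of $sh\circ\rho$. The map $sh$ is topologically locally trivial, so all the $F_y$ have the same volume. For the same reason $F_y\cap\tilde W$ consists of a fixed positive number of points, which locally depend holomorphically on $y$. Lelong's lower bound for the volume of an analytic set in a ball shows that the $F_y$ have uniformly bounded diameter.

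Given $f\in\mathcal O(\tilde W)$, the elementary symmetric functions of the values of $f$ on $F_y\cap\tilde W$ are holomorphic on $\rho^{-1}(X^0)$. By the diameter bound they are locally bounded on $Y$, so they extend holomorphically to $Y$.

Let $\{y_i\}$ be a discrete sequence lying over a compact subset of $X^0$, and pick $w_i\in F_{y_i}\cap\tilde W$. Then $\{w_i\}$ leaves every compact set and lies over a compact subset of $W\setminus Z_W$. So some $f$ is unbounded on it. The roots of monic polynomials of fixed degree with bounded coefficients are bounded. Hence one of the symmetric functions of $f$ is unbounded on $\{y_i\}$. ∎

**Corollary 3.6.** *A Galois covering $Y$ with group $\Gamma$ is holomorphically convex modulo the pre-image of a subvariety in each of the following cases.*

*a) Some holomorphic function $f\ne0$ with $|f|\le Ce^{r^\mu}$, $\mu<2$, vanishes on the pre-image of an ample effective divisor $D$.*

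*b) An ample line bundle $L$ has a nonzero holomorphic map to the flat bundle given by a representation of $\Gamma$ by bounded operators on a Banach space.*

*Proof.* a) A power of $f$, divided by the equation of $D$, is a section of $\rho^*\mathcal O(-D)$. Division by a fixed local equation is continuous for locally uniform convergence. Applying this on finitely many balls covering $X$ shows that the section still has order less than two.

b) The flat bundle is trivial on $Y$. Composing with a suitable linear form gives a nonzero section of $\rho^*L^{-1}$. It grows at most exponentially, because the operator norms do.

In both cases Theorem B applies. ∎

## 4. Optimality of the rate

**Theorem 4.1.** *There are a Kähler manifold $(Y,\omega)$ of bounded geometry, a smooth function $\varphi$ with $dd^c\varphi=\omega$, and an infinite discrete sequence $\{y_j\}$ such that:*

*a) every psh function on $Y$ is bounded above on $\{y_j\}$, so $Y$ is not holomorphically convex;*

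*b) $\varphi(y_j)\ge-Cq(y_j)$, and $\varphi\ge-C(1+r^2)$ on all of $Y$.*

If $\tau$ is $\omega$-psh on this manifold, then $\tau+\varphi$ is psh, so $\tau(y_j)\le Cq(y_j)+C'$. Thus in Theorem C and in the first assertion of Corollary 3.2, $q$ cannot be replaced by any function whose ratio to $q$ tends to infinity. The trivial bundle with metric $e^{\varphi}$ has curvature $-\omega$, and $1$ is the section mentioned in the introduction. We do not claim that $Y$ covers a compact manifold.

The idea is to start from a complex hyperbolic cusp and use an arithmetic lattice to prevent it from collapsing.

*Proof.* **The manifold.** Let $G=\mathbb C\times\mathbb R$ be the Heisenberg group, with
$$(z,t)(z',t')=(z+z',\,t+t'+2\operatorname{Im}z\bar z').$$
It acts on the Siegel domain $D_1=\{\eta_1>0\}\subset\mathbb C^2$, where $\eta_1=\operatorname{Im}w-|\zeta|^2$, by
$$(z,t)\cdot(\zeta,w)=(\zeta+z,\ w+t+2i\zeta\bar z+i|z|^2).$$
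The action is simply transitive on each level set of $\eta_1$.

Let $N=G^{31}$, with Lie algebra $\mathfrak n$. Each point of the complexification $N_{\mathbb C}$ is uniquely $g\exp(i\xi)$ with $g\in N$ and $\xi\in\mathfrak n$. Since $N$ is totally real, for a large constant $C_0$ the $N$-invariant function $\varrho=C_0|\xi|^2$ is strictly psh near $\{\varrho\le1\}$. Put $\eta_2=1-\varrho$ and $D_2=\{\eta_2>0\}$.

Let $\mathfrak o$ be the ring of integers of a totally real field of degree $32$. Under its real embeddings, the elements $(\beta_1+i\beta_2,\beta_3)$ with $\beta_1,\beta_2,\beta_3\in\mathfrak o$ form a cocompact lattice $\Lambda\subset G\times N$. It acts freely and properly on $D_1\times D_2$. Let $Y$ be the quotient.

**The metric.** Put $a=\log(\eta_1\eta_2)$ and
$$\omega_0=-dd^ca=\frac{dd^c|\zeta|^2}{\eta_1}+\frac{dd^c\varrho}{\eta_2}+\sum_{l=1}^2d\log\eta_l\wedge d^c\log\eta_l .$$
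This is an invariant Kähler form, and $da\wedge d^ca\le2\omega_0$.

Choose a smooth $\nu:\mathbb R\to[0,1/4]$ with all derivatives bounded. We require that it vanish on $(-\infty,0]$ and on the intervals $[4^j,2\cdot4^j]$, $j\ge 0$, and equal $1/4$ at distance at least $1$ from these sets. Let $S(a)=\exp\int_0^a\nu$. For large $a$ we have $\int_0^a\nu\ge a/12-O(\log a)$, so
$$S\ge1,\qquad S(a)\ge C^{-1}e^{a/16}.\tag{4.1}$$
Define $\varphi=-\int_0^aS$. Then $\omega=dd^c\varphi=S\,(\omega_0-\nu\,da\wedge d^ca)$ satisfies
$$\tfrac12S\omega_0\le\omega\le S\omega_0.\tag{4.2}$$

**Bounded geometry.** Each point $x\in D_1\times D_2$ has a chart of fixed size in which $\omega_0$ is uniformly equivalent to the Euclidean metric, with uniformly bounded derivatives. For $D_1$ this holds by homogeneity. For $D_2$ it is the local construction of Cheng and Yau at a strictly pseudoconvex boundary [CY80, §1], which is uniform because $\bar D_2/N$ is compact.

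In these charts $a-a(x)$ is bounded and $dd^ca=-\omega_0$, so all derivatives of $a$ are bounded. The same then holds for $\omega/S(a(x))$. Dilating the chart by $\sqrt{S(a(x))}\ge1$ shows that $\omega$ has bounded geometry on $D_1\times D_2$.

To descend to $Y$ it suffices to show that each $\gamma\in\Lambda\setminus\{1\}$ moves $x$ by an $\omega_0$-distance $\delta\ge C^{-1}S(a(x))^{-1/2}$. Assume $\delta\le1$. After translating by $\Lambda$, we may write $x=g\cdot((0,i\eta_1),\exp i\xi)$ with $g$ in a fixed compact subset of $G\times N$. Let $g^{-1}\gamma g=((z,t),\gamma')$.

The map $(\zeta,w)\mapsto(\zeta/\sqrt{\eta_1(x)},\,w/\eta_1(x))$ is an isometry of $D_1$. Hence $|z|\le C\delta\sqrt{\eta_1}$ and $|t|\le C\delta\eta_1$. Along a path of bounded length $\eta_2$ changes by a bounded factor, and $\omega_0\ge dd^c\varrho/\eta_2$. Since $dd^c\varrho$ is an $N$-invariant metric on $\bar D_2$, the coordinates of $\gamma'$ are at most $C\delta\sqrt{\eta_2}$.

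Conjugation by $g$ is linear and bounded on each factor. One of the coordinates $\beta\in\mathfrak o$ of $\gamma$ is nonzero, and $\eta_2\le1$, so
$$1\le|\operatorname{Norm}\beta|\le(C\delta)^{32}\max(1,\eta_1)\,\eta_2^{31/2}\le(C\delta)^{32}\max(1,e^a).$$
By (4.1) this is the required bound on $\delta$.

**Proof of a).** Let $y_j$ be the image of $((0,iT_j),1)$, where $T_j=\exp(2\cdot4^j)$. Since $a(y_j)=2\cdot4^j$, the sequence is discrete. The holomorphic disc $\zeta\mapsto((\zeta,iT_j),1)$, $|\zeta|^2\le T_j-1$, has center $y_j$. Its boundary lies in the image of $\{\eta_1=\eta_2=1\}$, which is the compact set $\Lambda\backslash(G\times N)$. The maximum principle gives a).

**Proof of b).** By (4.2), the function $J=\int_0^a\sqrt S$ is Lipschitz on $Y$, so $J\le C(1+r)$. For $a\ge0$ we have $\sqrt S\le1+J/8$ and $-\varphi\le\sqrt S\,J$. For $a\le0$ we have $\varphi\ge0$. Hence $\varphi\ge-C(1+r^2)$.

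On $[4^j,2\cdot4^j]$ the function $S$ is a constant $S_j$, with $\log S_j\le4^j$. So for large $j$,
$$-\varphi(y_j)\le2\cdot4^jS_j,\qquad r(y_j)\ge R_j:=C^{-1}4^j\sqrt{S_j},\qquad\log(e+R_j)\le C\,4^j .$$
Since $q$ increases with $r$, we get $q(y_j)\ge C^{-3}4^jS_j$. Discarding finitely many $y_j$ gives b). ∎

## References

[As98] S. Asserda, Covering of a holomorphically convex manifold carrying a positive line bundle, Pacific J. Math. 185 (1998).

[BT82] E. Bedford, B. A. Taylor, A new capacity for plurisubharmonic functions, Acta Math. 149 (1982).

[BT87] E. Bedford, B. A. Taylor, Fine topology, Šilov boundary, and $(dd^c)^n$, J. Funct. Anal. 72 (1987).

[Bl93] Z. Błocki, Estimates for the complex Monge–Ampère operator, Bull. Polish Acad. Sci. Math. 41 (1993).

[BK07] Z. Błocki, S. Kołodziej, On regularization of plurisubharmonic functions on manifolds, Proc. Amer. Math. Soc. 135 (2007).

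[Bo98] F. Bogomolov, Vanishing theorems and universal coverings of projective varieties, arXiv:math/9808103.

[BO04] F. Bogomolov, B. De Oliveira, Convexity of coverings of projective varieties and vanishing theorems, arXiv:math/0405066.

[Ca94] F. Campana, Remarques sur le revêtement universel des variétés kählériennes compactes, Bull. Soc. Math. France 122 (1994).

[Ca85] T. K. Carne, A transmutation formula for Markov chains, Bull. Sci. Math. 109 (1985).

[CY80] S.-Y. Cheng, S.-T. Yau, On the existence of a complete Kähler metric on non-compact complex manifolds and the regularity of Fefferman's equation, Comm. Pure Appl. Math. 33 (1980).

[De82] J.-P. Demailly, Estimations $L^2$ pour l'opérateur $\bar\partial$ d'un fibré vectoriel holomorphe semi-positif au-dessus d'une variété kählérienne complète, Ann. Sci. École Norm. Sup. 15 (1982).

[De94] J.-P. Demailly, Regularization of closed positive currents of type (1,1) by the flow of a Chern connection, Aspects Math. E26 (1994).

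[EKPR12] P. Eyssidieux, L. Katzarkov, T. Pantev, M. Ramachandran, Linear Shafarevich conjecture, Ann. of Math. 176 (2012).

[Ha70] R. Hartshorne, Ample subvarieties of algebraic varieties, Lecture Notes in Math. 156 (1970).

[Ki78] C. O. Kiselman, The partial Legendre transformation for plurisubharmonic functions, Invent. Math. 49 (1978).

[Ko93] J. Kollár, Shafarevich maps and plurigenera of algebraic varieties, Invent. Math. 113 (1993).

[MM15] X. Ma, G. Marinescu, Exponential estimate for the asymptotics of Bergman kernels, Math. Ann. 362 (2015).

[Na90] T. Napier, Convexity properties of coverings of smooth projective varieties, Math. Ann. 286 (1990).

[OT87] T. Ohsawa, K. Takegoshi, On the extension of $L^2$ holomorphic functions, Math. Z. 195 (1987).

[OA26] OpenAI, A surface counterexample to Shafarevich holomorphic convexity, and A projective fourfold with large fundamental group and non-Stein universal cover, preprints (2026), github.com/openai/math.

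[Va85] N. Th. Varopoulos, Long range estimates for Markov chains, Bull. Sci. Math. 109 (1985).
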